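\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
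\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Connected descent for 0-cycles over arbitrary global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Balestrieri's comparison between connected descent and the Brauer-Manin obstruction for 0-cycles from number fields to all global fields. For a torsor under any smooth connected affine group $G$, over any geometrically integral variety, a separable adelic 0-cycle lies in the descent set if and only if it is orthogonal to the Brauer classes coming from central extensions of $G$ by $\G_m$. In positive characteristic, the same statement for adelic points is false. We also identify the subgroups of the Brauer group that correspond to descent under solvable groups, tori and unipotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Over a number field, a theorem of Harari \cite{Har02} says that torsors under connected linear algebraic groups impose the same conditions on adelic points as the Brauer group does. Balestrieri and Berg \cite{BB24} introduced descent sets for 0-cycles, and versions of Harari's theorem for 0-cycles were obtained in \cite{Zha25} and \cite{BGNSST26}. The most complete version is due to Balestrieri. To state it, write $E(G)$ for the group of central extensions of $G$ by $\G_m$, which equals $\Pic(G)$ in characteristic zero. A $G$-torsor $f:Y\to X$ gives a homomorphism $\Delta_{Y/X}:E(G)\to\Br X$.

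\begin{theorem}[{\cite[Thm 3.4, Cor 3.6]{Bal26}}]\label{thm:bal}
Let $k$ be a number field, $X$ a smooth, quasi-projective, geometrically integral $k$-variety, and $d\in\Z$. Every torsor $f:Y\to X$ under a connected linear algebraic group $G$ satisfies $Z^d_{0,\A}(X)^f=Z^d_{0,\A}(X)^{\Delta_{Y/X}(E(G))}$. Consequently, $Z^d_{0,\A}(X)^{\mathrm{conn}}=Z^d_{0,\A}(X)^{\Br}$ and $Z^d_{0,\A}(X)^{\mathrm{tori}}=Z^d_{0,\A}(X)^{\Br_1}$.
\end{theorem}

The proof converts a 0-cycle into adelic points over extensions $L/k$ with $E(G_L)=E(G)$, and then uses the corresponding theorem for adelic points. The latter amounts to the exactness of
\begin{equation}\label{eq:PT}
H^1(L,G)\longrightarrow\bigoplus_{w}H^1(L_w,G)\longrightarrow\Hom(E(G_L),\Q/\Z).
\end{equation}
Over a global function field, this approach breaks down. The group $E(G)$ can become infinite over the separable closure \cite[Prop 5.9]{RosPic}, so that the argument controlling $E(G_L)$ is no longer available. More seriously, we have the following result of Rosengarten.

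\begin{theorem}[{\cite[Thm 1.6]{RosTam}, \cite[Thm 1.12]{RosPath}}]\label{thm:rosintro}
Over a global function field, \eqref{eq:PT} is exact if $G$ is commutative or pseudo-reductive. However, in every characteristic $p>0$ there are a global function field and a smooth connected unipotent group over it for which \eqref{eq:PT} is not exact.
\end{theorem}

For such a unipotent group $G$, the torsor $\GL_n\to X=\GL_n/G$ has $X(\A_k)^f\neq X(\A_k)^{\Delta_{Y/X}(E(G))}$. Our purpose is to show that this pathology disappears for 0-cycles, so that Theorem \ref{thm:bal} holds over every global field with no restriction on the group. Linear algebraic groups are smooth by convention, and 0-cycles are supported on points with separable residue field.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
Let $X$ be a geometrically integral variety over a global field $k$, and let $f:Y\to X$ be a torsor under a connected linear algebraic $k$-group $G$. Then, for all $d\in\Z$,
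\[ Z^d_{0,\A}(X)^f=Z^d_{0,\A}(X)^{\Delta_{Y/X}(E(G))}. \]
\end{theorem}

The variety need not be smooth or quasi-projective. The equality becomes false if $G$ is allowed to be non-smooth or disconnected, or if inseparable points are admitted (Remarks \ref{rem:insep} and \ref{rem:sharp}). On a smooth projective variety, the restriction to separable points changes nothing modulo rational equivalence (Remark \ref{rem:sep}).

In characteristic $p$, the algebraic Brauer group has several analogues, and each of them corresponds to a class of groups. For a field extension $F/k$, put $\Br(X_F/X):=\ker(\Br X\to\Br X_F)$.

\begin{theorem}[Corollary \ref{cor:main}]
Let $X$ be a smooth, quasi-projective, geometrically integral variety over a global field $k$, and let $d\in\Z$. Then $Z^d_{0,\A}(X)^{\mathrm{conn}}=Z^d_{0,\A}(X)^{\Br}$. Moreover, the descent sets under connected solvable groups, tori, and connected unipotent groups are cut out by $\Br(X_F/X)$, where $F$ is the algebraic, separable, and perfect closure of $k$, respectively.
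\end{theorem}

The proof has two independent parts. The first does not involve $X$, and replaces the exactness of \eqref{eq:PT} by a statement about all finite separable extensions of $k$ at once.

\begin{theorem}[Theorem \ref{thm:laws}]
Let $G$ be a connected linear algebraic group over a global field $k$. Every $\Q/\Z$-valued reciprocity law satisfied by the $G$-torsors over all finite separable extensions of $k$ comes from an element of $E(G)$.
\end{theorem}

This is an arithmetic counterpart of results of Blinstein--Merkurjev \cite{BM13} and Lourdeaux \cite{Lou} on Brauer-valued invariants, which are defined over all field extensions. It shows that the local torsors attached to an orthogonal 0-cycle come from a formal difference of global torsors. The twists of $Y$ by these global torsors may have no adelic points. In the second part we remedy this, by realising the global torsors as fibres of one torsor on a projective curve and moving them in a linear system.

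Our descent sets for classes of groups have the order of quantifiers of \cite{Bal26}: the fields $L$ may depend on the torsor. We do not treat the variant in \cite{BB24} in which they are fixed in advance, nor approximate equalities for disconnected groups.

\section{Preliminaries}

Let $k$ be a global field, with algebraic, separable and perfect closures $\overline k$, $k^s$ and $k^{\mathrm{perf}}$. The letter $L$ always denotes a finite separable extension of $k$, and $K$ a finite separable extension of a completion $k_v$. Every $K$ is a completion $L_w$ of some $L$, and $L_w/k$ is a separable field extension. A variety is a separated scheme of finite type over a field. We write $B^*:=\Hom(B,\Q/\Z)$ for an abelian group $B$, and $\D G$ for the derived group of $G$.

\subsection{Brauer--Manin sets and descent sets}
Let $X$ be a geometrically integral $k$-variety.

\begin{definition}
A \emph{0-cycle} is a finite $\Z$-linear combination of closed points whose residue fields are separable over the ground field. An \emph{adelic 0-cycle of degree $d$} on $X$ is a family $z=(z_v)_v$ of 0-cycles of degree $d$ on the $X_{k_v}$, such that for almost all $v$ the support of $z_v$ is integral on a fixed model of $X$. These families form a set $Z^d_{0,\A}(X)$, and the union over all $d$ is a group $Z_{0,\A}(X)$. For $z_v=\sum_x n_xx$ and $\alpha\in\Br X:=H^2(X,\G_m)$, put
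\[ \langle z,\alpha\rangle_{BM}:=\sum_v\sum_x n_x\inv_{k_v(x)}\alpha(x). \]
For $B\subset\Br X$, we denote by $Z^d_{0,\A}(X)^B$ the set of $z\in Z^d_{0,\A}(X)$ orthogonal to $B$.
\end{definition}

\begin{remark}\label{rem:sep}
If $X$ is smooth and projective, any closed point $x$ of $X_{k_v}$ is rationally equivalent to a 0-cycle in our sense. Indeed, we may assume $\dim X>0$. The extension $k_v(x)/k_v$ is simple, so $x$ is a smooth point of some integral curve in $X_{k_v}$. On the normalisation of that curve, $x$ is equivalent to a difference of two general very ample divisors, and these are \'etale by Bertini's theorem.
\end{remark}

\begin{definition}[\cite{BB24}, \cite{Bal26}]
Let $f:Y\to X$ be a torsor under a linear algebraic group $G$. The \emph{descent set} $Z_{0,\A}(X)^f$ is the subgroup of $Z_{0,\A}(X)$ generated by the pushforwards of the groups $Z_{0,\A}(Y_L^\sigma)$, for all $L$ and all $\sigma\in H^1(L,G)$. Here $Y^\sigma_L$ is the twist of $Y_L$ by $\sigma$, viewed as an $L$-variety. The descent set of a class of groups is the intersection of the descent sets of all $X$-torsors under groups in the class. We use the superscripts conn, solv, tori and unip for connected groups, connected solvable groups, tori and connected unipotent groups.
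\end{definition}

Suppose that $G$ is connected. The \emph{class} of a point $x\in X(F)$ is $[Y_x]\in H^1(F,G)$. For $S$ large, $f$ extends to a torsor $\mathcal Y\to\mathcal X$ under a smooth $\mathcal O_{k,S}$-group with connected fibres. By Lang's theorem and Hensel's lemma, $\mathcal Y(\mathcal O_K)\to\mathcal X(\mathcal O_K)$ is then surjective for every $K/k_v$ with $v\notin S$. Applying this to twists, we see that $(x_w)\in X(\A_L)$ lifts to $Y^\sigma_L(\A_L)$ if and only if $[Y_{x_w}]=\sigma_w$ for all $w$.

Fix an embedding $G\subset\GL_n$ such that $V:=\GL_n/G$ has positive dimension. For every field $F\supset k$, the torsor $\GL_n\to V$ identifies $H^1(F,G)$ with $\GL_n(F)\backslash V(F)$. For $F=K$ the orbits are open. Using \'etale coordinates on $V$, one sees that the points which are separable algebraic over $k$ are dense in $V(K)$. Hence
\begin{equation}\label{eq:glob}
\text{every pair $(K,\tau)$ with $\tau\in H^1(K,G)$ is of the form $(L_w,\sigma_w)$ with $\sigma\in H^1(L,G)$.}
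\end{equation}

\subsection{Central extensions}
Let $G$ be a connected linear algebraic group over a field $F$, and let $\widehat G$ be the Galois lattice of characters of $G_{F^s}$. An element $u\in E(G)$ has coboundary maps $\partial_u:H^1(-,G)\to\Br(-)$, and $\Delta_{Y/X}(u):=\partial_u[Y]$. We will use the following facts.
\begin{enumerate}[(E1)]
\item The group $E(G)$ injects into $\Pic(G)$, with equality if $F$ is perfect, and it is finite if $F$ is a global field; see \cite[Thm 1.1]{RosPic} and \cite[\S1.2]{RosTam}. The group $\Pic(G_{\overline F})$ is finite, and it vanishes exactly when the maximal reductive quotient of $G_{\overline F}$ has simply connected derived group \cite[\S6]{San81}.
\item The kernel of $E(G)\to E(G_{F^s})$ is $H^1(F,\widehat G)$. An extension that splits over some separable field extension of $F$ splits over $F^s$, as one sees by specialising a splitting.
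\item If $1\to N\to H\to G\to1$ is an exact sequence of connected linear algebraic groups, then $E(G)\to E(H)\to E(N)$ is exact. Indeed, by Rosenlicht's lemma a family of characters of $N$ parametrised by $H$ is constant, so a splitting over $N$ has normal image. If $N$ is central, the kernel of $E(G)\to E(H)$ consists of the pushouts of $H$ along the $F$-characters of $N$.
\item If an extension $\mathcal E$ of $G$ splits over a finite extension $F'/F$, then it is the pullback of the extension $R_{F'/F}\G_m$ along a homomorphism $G\to(R_{F'/F}\G_m)/\G_m$. Indeed, a retraction $\mathcal E_{F'}\to\G_m$ is adjoint to a map $\mathcal E\to R_{F'/F}\G_m$.
\end{enumerate}

For $G$ over $k$, define $\theta_w:H^1(L_w,G)\to E(G_L)^*$ by $\theta_w(\tau)(u):=\inv_w\partial_u\tau$. We say that $G$ \emph{satisfies \textup{(PT)}} if \eqref{eq:PT} is exact for every $L$. This means that every family $(\tau_w)$, trivial for almost all $w$ and with $\sum_w\theta_w(\tau_w)=0$, comes from $H^1(L,G)$. If $G$ is commutative, then $\theta_w$ is a homomorphism.

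\begin{theorem}[{\cite[\S1.2]{RosTate}, \cite[Thm 1.6, Rem 1.7]{RosTam}}]\label{thm:duality}
Let $A$ be a commutative connected linear algebraic group over a global function field. Then $A$ satisfies \textup{(PT)}, and an element of $E(A_K)$ orthogonal to $H^1(K,A)$ is zero. In particular, $\theta_w$ is surjective whenever $E(A_L)\to E(A_{L_w})$ is injective.
\end{theorem}

\subsection{Linear algebraic groups in characteristic $p$}
Let $F$ have characteristic $p>0$. By the \emph{unipotent radical} of $G$ we mean its largest smooth connected normal unipotent $F$-subgroup. Its formation commutes with separable field extensions, and $G$ is \emph{pseudo-reductive} if it is trivial. A pseudo-reductive group has commutative Cartan subgroups and perfect derived group \cite[1.1.9, 1.2.4, 1.2.6]{CGP}. Moreover:
\begin{enumerate}[(U1)]
\item A smooth connected unipotent group has a largest split subgroup, which is normal and compatible with separable field extensions. The quotient by it is \emph{wound}, i.e.\ receives no non-constant map from $\A^1$. Tori act trivially on wound groups \cite[B.3.4, B.4.4]{CGP}.
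\item If $U\subset G$ is smooth, connected, normal and unipotent, then $H^1(F,G)\to H^1(F,G/U)$ is surjective, and it is bijective if $U$ is split. Indeed, smooth commutative unipotent groups have trivial $H^2$ because $\mathrm{cd}_pF\leq1$, and Galois twists of split unipotent groups are split.
\end{enumerate}

\begin{lemma}\label{lem:sc}
Let $K$ be a local function field and let $N$ be a perfect pseudo-reductive $K$-group with $\Pic(N_{\overline K})=0$. Then $H^1(K,N)=1$, and $N$ has an anisotropic maximal torus.
\end{lemma}

\begin{proof}
By the classification in \cite[Thm 10.2.1]{CGP} (see also \cite[\S2.3]{Con12}), we have $N=R_{K'/K}(N')/Z$. Here $K'$ is a finite reduced $K$-algebra, each fibre of $N'$ is simply connected semisimple, basic exotic or basic non-reduced, and $Z$ is a central subgroup scheme which embeds in a Weil restriction of a torus. As the reductive quotient of $N_{\overline K}$ is simply connected, $Z_{\overline K}$ has trivial image in the reductive quotient of $R_{K'/K}(N')_{\overline K}$. So $Z$ is unipotent, and hence trivial. By Shapiro's lemma and \cite[A.5.15]{CGP}, we may assume that $N=N'$.

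Then $H^1(K,N)=1$ by \cite[Thm 5.1.1]{Con12}. If $N$ is semisimple, it has an anisotropic maximal torus by \cite[\S2.4]{DeB06}. In the other two cases, there is a homomorphism from $N$ to a Weil restriction of a semisimple group which is bijective on $K^s$-points and is an isogeny on maximal tori \cite[Thms 2.3.6, 2.3.8]{Con12}. It induces a Galois-equivariant map on the sets of maximal $K^s$-tori. This map is surjective by conjugacy, and injective because a torus is the closure of its prime-to-$p$ torsion. So an anisotropic maximal torus of the target comes from one of $N$.
\end{proof}

\section{Reciprocity laws for connected linear algebraic groups}

Let $G$ be a connected linear algebraic group over the global field $k$.

\begin{definition}
A \emph{type at $v$} is a $k_v$-isomorphism class of pairs $(K,\tau)$ with $\tau\in H^1(K,G)$. Its \emph{degree} is $[K:k_v]$, and it is \emph{trivial} if $\tau=1$. Let $\T_v$ be the free abelian group on the types at $v$, and let $\overline\T$ be the quotient of $\bigoplus_v\T_v$ by the trivial types. Each $\sigma\in H^1(L,G)$ defines an element $[L,\sigma]:=\sum_w(L_w,\sigma_w)$ of $\overline\T$. A \emph{reciprocity law}, or simply a \emph{law}, for $G$ is a homomorphism $\phi:\overline\T\to\Q/\Z$ which kills all the $[L,\sigma]$.
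\end{definition}

Laws can be pulled back along homomorphisms of groups, and restricted from $k$ to $L$. By class field theory, each $u\in E(G)$ defines a law $\phi_u(K,\tau):=\inv_K\partial_u\tau$.

\begin{theorem}\label{thm:laws}
Every reciprocity law for $G$ is of the form $\phi_u$ with $u\in E(G)$.
\end{theorem}

We prepare the proof with a series of lemmas, in all of which $k$ is a function field.

\begin{lemma}\label{lem:easy}
\begin{enumerate}[(i)]
\item If $G$ satisfies \textup{(PT)} and $\theta_w$ is surjective for all $L$ and $w$, then Theorem \ref{thm:laws} holds for $G$.
\item This applies if $G$ is commutative and $H^1(L,\widehat G)=0$ for all $L$. In that case, a law which vanishes on one group $H^1(L_w,G)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a law $\phi$ and a field $L$. If $\tau_1,\tau_2,\tau_3$ are classes at three distinct places $w_1,w_2,w_3$ with $\sum\theta_{w_i}(\tau_i)=0$, then (PT) gives $\sum\phi(L_{w_i},\tau_i)=0$. Taking $\tau_3=1$ and using the surjectivity of $\theta_{w_2}$, we find that $\phi(L_w,\tau)=g(\theta_w(\tau))$ for a function $g$ independent of $w$. The relation for three places then shows that $g$ is additive. So $g$ is evaluation at some $u_L\in E(G_L)$. At a place with $L_w=k_v$, the elements $u_L$ and $(u_k)_L$ pair in the same way with $H^1(L_w,G)$, so they are equal. Hence $\phi=\phi_{u_k}$.

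(ii) By (E2), the maps $E(G)\to E(G_L)\to E(G_{L_w})$ are injective. Now apply Theorem \ref{thm:duality}.
\end{proof}

\begin{lemma}\label{lem:central}
Let $Z\subset G$ be a smooth connected central unipotent subgroup, let $\phi$ be a law for $G$, and write its pullback to $Z$ as $\phi_\chi$ with $\chi\in E(Z)$. Then
\[ \phi(K,c\cdot\tau)=\phi(K,\tau)+\phi_\chi(K,c)\qquad\text{for all }c\in H^1(K,Z),\ \tau\in H^1(K,G). \]
If $\chi=0$, then $\phi$ is the pullback of a law for $G/Z$.
\end{lemma}

\begin{proof}
The class $\chi$ exists by Lemma \ref{lem:easy}(ii). By \eqref{eq:glob}, we may write $(K,\tau)=(L_w,\sigma_w)$. The rule $(K',c)\mapsto\phi(K',c\cdot\sigma_{K'})-\phi(K',\sigma_{K'})$ is a law for $Z_L$. It agrees with $\phi_\chi$ at the places where $\sigma$ is trivial, hence everywhere by Lemma \ref{lem:easy}(ii). The last assertion follows from (U2), since the fibres of $H^1(K,G)\to H^1(K,G/Z)$ are the orbits of $H^1(K,Z)$.
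\end{proof}

The next lemma explains why the pathology in Theorem \ref{thm:rosintro} is invisible to reciprocity laws.

\begin{lemma}\label{lem:comm}
Suppose that the unipotent radical $U$ of $G$ is wound and that a Cartan subgroup $C$ of $G$ is not commutative. Then $G$ has a non-trivial smooth connected central unipotent subgroup on which every law for $G$ vanishes.
\end{lemma}

\begin{proof}
The group $C$ is nilpotent. Let $C=C^1\supset\dots\supset C^r\supsetneq C^{r+1}=1$ be its lower central series, so that $r\geq2$, and put $Z:=C^r$. The image of $C$ in $G/U$ is commutative, so $Z\subset C^2\subset U$. The tori of $G_{k^s}$ generate a normal subgroup with unipotent quotient, and $C$ surjects onto that quotient. Thus $G_{k^s}$ is generated by $C$ and by tori, and (U1) shows that $Z$ is central in $G$.

Let $\phi$ and $\chi$ be as in Lemma \ref{lem:central}. Since $E(Z_{\overline k})=0$, (E4) shows that $\chi$ comes from a homomorphism $h:Z\to(R_{k'/k}\G_m)/\G_m$, for some finite extension $k'/k$. For $b\in C^{r-1}(L)$, the formula $\psi_b(c)=bcb^{-1}c^{-1}$ defines a homomorphism $\psi_b:(C/C^2)_L\to Z_L$, which is multiplicative in $b$. A cocycle $\tau$ with values in $C_{L_w}$ is cohomologous to $b\tau b^{-1}=\psi_b(\tau)\tau$. So $\phi_\chi(L_w,\psi_b(\tau))=0$ by Lemma \ref{lem:central}. By (U2), $\psi_b^*\chi$ is therefore orthogonal to all of $H^1(L_w,C/C^2)$. By Theorem \ref{thm:duality} and (E2), it splits over $k^s$.

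This means that, over $k^s$, each $h\circ\psi_b$ lifts to a homomorphism $C/C^2\to R_{k'/k}\G_m$. Such homomorphisms form a finitely generated group, and $Z$ is killed by a power of $p$. So the $h\circ\psi_b$, for $b\in C^{r-1}(k^s)$, form a finite group. The $b$ with $h\circ\psi_b=1$ thus form a subgroup of finite index, which is Zariski dense in the connected group $C^{r-1}$. Hence $h$ kills $[C^{r-1},C]=Z$, and $\chi=0$.
\end{proof}

We now adapt Colliot-Th\'el\`ene's coflasque resolutions \cite{CT08} to groups that need not be reductive.

\begin{lemma}\label{lem:res}
There is a central extension $1\to P\to H\to G\to1$, with $P=R_{k'/k}\G_m$ for a finite reduced $k$-algebra $k'$, such that $\Pic(H_{\overline k})=0$ and $H^1(L,\widehat H)=0$ for all $L$. The map $E(G_F)\to E(H_F)$ is surjective for every field $F\supset k$.
\end{lemma}

\begin{proof}
The group $P$ is open in an affine space, so $E(P_F)=0$. By (E3), the last assertion therefore holds for any extension of this shape.

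Let $F/k$ be finite and let $u\in E(G_F)$. Applying $R_{F/k}$ to $u$ and pulling back along $G\to R_{F/k}G_F$ gives a central extension $G_u$ of $G$ by $R_{F/k}\G_m$. By adjunction, $u$ splits over $(G_u)_F$. Let $H_1$ be the fibre product over $G$ of finitely many $G_u$, where the $u$ represent all elements of $E(G_{\overline k})$. By surjectivity, $\Pic(H_{1,\overline k})=0$.

Let $M/k$ be a finite Galois extension splitting $\widehat H_1$. For each field $k\subset L\subset M$, lift each element of the finite group $H^1(L,\widehat H_1)\subset E(H_{1,L})$ to some $u\in E(G_L)$. Let $H$ be the fibre product over $G$ of $H_1$ and these $G_u$. Again $\Pic(H_{\overline k})=0$. The kernel $P_1$ of $H\to H_1$ is a quasi-trivial torus split by $M$, and this extension splits over $k^s$. So $0\to\widehat H_1\to\widehat H\to\widehat P_1\to0$ is exact, and $M$ splits $\widehat H$. For $L\subset M$, the map $H^1(L,\widehat H_1)\to H^1(L,\widehat H)$ is surjective because $H^1(L,\widehat P_1)=0$, and it is zero by construction. For arbitrary $L$, we get $H^1(L,\widehat H)=H^1(L\cap M,\widehat H)=0$.
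\end{proof}

\begin{lemma}\label{lem:derived}
Suppose that $G$ has wound unipotent radical and commutative Cartan subgroups. Let $H$ be as in Lemma \ref{lem:res} and put $N:=\D H$.
\begin{enumerate}[(i)]
\item The Cartan subgroups of $H$ are commutative, $N$ is perfect, and $\Pic(N_{\overline k})=\Pic(N_{k^s})=0$.
\item If $N$ is not pseudo-reductive, then $G$ has a non-trivial smooth connected central unipotent subgroup on which every law for $G$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The unipotent radical of $G$ commutes with tori, so it lies in the Cartan subgroups, and it is therefore central. By Rosenlicht's lemma, a bimultiplicative map from two smooth connected groups to $P$ is trivial. Applying this to commutators, we see that $H$ has commutative Cartan subgroups and that its unipotent radical $U_H$ is central.

Over $k^s$, choose a cocharacter $\lambda$ of $H$ whose centraliser $C$ is a Cartan subgroup. Let $U^\pm$ be the subgroups contracted by $\lambda^{\pm1}$. They are split unipotent, and $U^-\times C\times U^+$ is open in $H_{k^s}$ \cite[2.1.8, 2.1.10]{CGP}. If the image of $U^\pm$ in a quotient of $H_{k^s}$ is central, then it is trivial. In particular $U^\pm\subset N_{k^s}$. The subgroup generated by $U^+$ and $U^-$ is normal with commutative quotient, so it equals $N_{k^s}$. Since $\D(H/U_H)$ is perfect, we have $N\subset\D N\cdot U_H$. So $N/\D N$ is central in $H/\D N$, and it follows that $N=\D N$. The reductive quotient of $N_{\overline k}$ is the derived group of that of $H_{\overline k}$ \cite[A.4.8]{CGP}, so $\Pic(N_{\overline k})=0$ by (E1).

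A line bundle on $N_{k^s}$ thus becomes trivial over a finite extension $F/k^s$. It is therefore the coboundary of a morphism $N_{k^s}\to(R_{F/k^s}\G_m)/\G_m$. Any morphism from an affine space to this quotient lifts to a unit of a polynomial ring over $F$, and so is constant. But $N_{k^s}$ is dominated by a product of copies of $U^\pm$, which is an affine space. So our morphism is constant, and the line bundle is trivial.

(ii) The unipotent radical $Z$ of $N$ lies in $U_H$, so it is central in $H$. It embeds in $G$, because $P$ has no non-trivial unipotent subgroup scheme. The centraliser $C_N$ of $\lambda$ in $N_{k^s}$ is smooth, connected and commutative, and it contains $Z_{k^s}$. As $U^-\times C_N\times U^+$ is open in $N_{k^s}$, we have $\Pic(C_N)=0$. Choose a field of definition $L$ for $C_N$ which splits $\widehat C_N$. Over $L$ we have $E(C_N)=0$ by (E1) and (E2), so $C_N$ has no non-zero law by Lemma \ref{lem:easy}. Hence every law for $G$ vanishes on $Z_L$, and so on $Z$ by Lemma \ref{lem:easy}(ii).
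\end{proof}

The last lemma follows the method of anisotropic tori used by Kottwitz \cite{Kot86} and Borovoi \cite{Bor98} for reductive groups. For pseudo-reductive groups, its first assertion is part of Theorem \ref{thm:rosintro}.

\begin{lemma}\label{lem:PT}
In the situation of Lemma \ref{lem:derived}, suppose that $N$ is pseudo-reductive. Then $G$ and $H$ satisfy \textup{(PT)}, and all the maps $\theta_w$ for $H$ are surjective.
\end{lemma}

\begin{proof}
Let $G'$ be $G$ or $H$, and let $\rho:N\to G'$ be the natural map. We work over a fixed $L$, and fix a non-empty finite set $S$ of places of $L$. The variety of maximal tori of $N$ is smooth and rational \cite[XIV, 6.1]{SGA3}, so it satisfies weak approximation. By Lemma \ref{lem:sc}, $N$ therefore has a maximal torus which is anisotropic at all $w\in S$. Extend it to a maximal torus $T$ of $H$. Let $C\subset G'$ be the image of the centraliser of $T$, and let $C_N=\rho^{-1}(C)$ be the centraliser of $T$ in $N$. Both are smooth, connected and commutative. We have a central extension
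\[ 1\longrightarrow C_N\xrightarrow{\ n\mapsto(n^{-1},\rho(n))\ }N\rtimes C\longrightarrow G'\longrightarrow1. \]

Let $w\in S$. Over $L_w$, the group $C_N$ is an extension of a unipotent group by an anisotropic torus, so $H^2(L_w,C_N)=0$. By Lemma \ref{lem:sc}, applied to the twists of $N$, the projection $H^1(L_w,N\rtimes C)\to H^1(L_w,C)$ is bijective. Hence
\begin{equation}\label{eq:cartan}
H^1(L_w,G')=H^1(L_w,C)/\rho_*H^1(L_w,C_N).
\end{equation}
Moreover, $\widehat C_N$ has no non-zero invariants over $L_w$. So $H^1(F,\widehat C_N)=H^0(F,\widehat C_N\otimes\Q/\Z)$ for $F=L$ and $F=L_w$, and $H^1(L,\widehat C_N)$ injects into $H^1(L_w,\widehat C_N)$. By (E2) and Theorem \ref{thm:duality}, the map $H^1(L_w,C_N)\to E(C_N)^*$ is surjective.

Now let $(\tau_w)$ be a family for $G'$ which is trivial outside $S$ and orthogonal to $E(G')$. Using \eqref{eq:cartan}, lift it to a family $(c_w)$ for $C$, trivial outside $S$. By (E3), an element of $E(C)$ which dies in $E(C_N)$, once inflated to $N\rtimes C$, descends to $G'$. It is therefore orthogonal to $(c_w)$. So the element of $E(C)^*$ defined by $(c_w)$ comes from $E(C_N)^*$. After changing one $c_w$, with $w\in S$, by a class from $H^1(L_w,C_N)$, we may assume that this element is zero. By Theorem \ref{thm:duality}, $(c_w)$ is then global, and so is $(\tau_w)$. This proves (PT).

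Finally, take $G'=H$ and put $A:=H/N=C/C_N$. We have $E(N)=0$ by Lemma \ref{lem:derived}(i) and (E2), so $E(A)\to E(H)$ is surjective. For $w\in S$, the map $H^1(L_w,C)\to H^1(L_w,A)$ is surjective because $H^2(L_w,C_N)=0$. The map $H^1(L_w,A)\to E(A)^*$ is surjective by Lemma \ref{lem:easy}(ii), because $\widehat A=\widehat H$. Hence $H^1(L_w,H)\to E(H)^*$ is surjective. As $S$ was arbitrary, this holds for all $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}]
Let $\phi$ be a law. We first reduce to the case in which there are a subgroup $B\subset E(G)$ and a finite Galois extension $M/k$ with the following property.
\begin{itemize}
\item[($*$)] If $L$ is linearly disjoint from $M$, then $\sum_w\phi(L_w,\tau_w)=0$ for every family $(\tau_w)$, trivial almost everywhere, which is orthogonal to $B$.
\end{itemize}
If $k$ is a number field, we take $B=E(G)$. Indeed, $G$ satisfies (PT) by \cite[Lemma 3.1]{Bal26} applied to $\GL_n\to V$, and $E(G_L)=E(G)$ for all $L$ linearly disjoint from a suitable $M$ by \cite[Lemma 3.2]{Bal26}.

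If $k$ is a function field, we use induction on $\dim G$. If the unipotent radical is not wound, then $\phi$ comes from a quotient of smaller dimension, by (U1) and (U2). By Lemma \ref{lem:central}, the same is true in the situations of Lemma \ref{lem:comm} and Lemma \ref{lem:derived}(ii). So we may assume that Lemma \ref{lem:PT} applies. By Lemma \ref{lem:easy}(i), the pullback of $\phi$ to $H$ is given by an element of $E(H)$, which lifts to some $u\in E(G)$. Replacing $\phi$ by $\phi-\phi_u$, we may assume that this pullback is zero.

Let $B:=\ker(E(G)\to E(H))$, and let $M$ split $\widehat P$. If $L$ is linearly disjoint from $M$, then every $L$-character of $P$ is defined over $k$. By (E3) and Lemma \ref{lem:res}, the sequence $B\to E(G_L)\to E(H_L)\to0$ is then exact. So a family as in ($*$) defines an element of $E(H_L)^*$. We cancel this element by inserting a class from $H^1(L_{w_0},H)$ at a place $w_0$ with $\tau_{w_0}=1$. This does not change the sum in ($*$), and the new family is global by (PT). This proves ($*$).

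To conclude, consider the pairing map $\theta:\overline\T\to B^*$. Any effective element of $\overline\T$ has the form $\sum_w(L_w,\tau_w)$ with $L$ linearly disjoint from $M$. To see this, we argue as in \cite{Lia13} and \cite{Bal26}. Add trivial types to make the degrees equal at the finitely many places involved. By weak approximation and Krasner's lemma, there is an $L$ with these completions which is totally ramified at one further place, chosen unramified in $M$. By ($*$), the law $\phi$ therefore kills the effective elements of $\ker\theta$. As $B$ is finite, these generate $\ker\theta$. So $\phi$ is induced by a character of $B^*$, that is, by an element of $B$.
\end{proof}

\section{Descent under connected linear algebraic groups}

Let $X$ be a geometrically integral variety over the global field $k$, and let $f:Y\to X$ be a torsor under a connected linear algebraic group $G$.

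On any $k_v$-variety with a $G$-torsor $Q$, a separable closed point $x$ has a type $\tp(x):=(k_v(x),[Q_x])\in\T_v$. We extend $\tp$ additively to 0-cycles. Since $G$ is smooth, the implicit function theorem shows that the type of a finite \'etale subscheme does not change under small $v$-adic deformations. We call an element of $\T_v$ \emph{admissible} if it is a sum of types $(K,[Y_x])$ with $x\in X(K)$.

Our first lemma is a substitute for the Godeaux--Serre construction, valid for groups that need not be finite or reductive. Recall that $V=\GL_n/G$.

\begin{lemma}\label{lem:versal}
There are a geometrically integral projective $k$-variety $\overline W$, a closed subset $\Sigma$ of codimension at least $2$ with regular complement, and a $G$-torsor $Q$ on $\overline W\setminus\Sigma$, with the following property. Some dense open $W\subset\overline W\setminus\Sigma$ is isomorphic to an open subset of $V\times\A^1$, in such a way that $Q|_W$ is the pullback of $\GL_n\to V$.
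\end{lemma}

\begin{proof}
Let $\overline V\subset\PP^r$ be a normal projective compactification of $V$. Let $\nu_1,\dots,\nu_s$ be the valuations of $F:=k(V)$ given by the boundary divisors. The generic fibre of $\GL_n\to V$ is smooth, so it becomes trivial over $F[t]/(g)$ for some monic irreducible separable $g\in F[t]$. By Krasner's lemma, there is a constant $c$ such that a complete valued extension of $(F,\nu_i)$ contains a root of $g$ as soon as it contains an element $\xi$ with $\nu_i(g(\xi))\geq c$. Choose $\pi\in F^\times$ with $\nu_i(\pi)\geq c$ for all $i$.

We may assume that the coordinate $x_0$ does not vanish identically on $\overline V$ or on any boundary divisor. The projective cone over $\overline V$ in $\PP^{r+1}$ has function field $F(q)$, with $q=x_{r+1}/x_0$. Embed $F(q)$ in $F(t)$ by $q\mapsto g(t)/\pi$, and let $\overline W$ be the normalisation of the cone in $F(t)$. Then $\overline W$ has a dense open subset $W$ in common with $V\times\A^1$.

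We claim that the torsor on $W$ extends over the generic point of each prime divisor $\mathfrak d$ of $\overline W$. This point maps to a point of codimension $1$ of the cone, and then to a point of codimension at most $1$ of $\overline V$. If the latter lies in $V$, the claim is clear. Otherwise, $\mathfrak d$ lies above the cone over a boundary divisor. Its valuation $\nu$, suitably normalised, then extends some $\nu_i$ and has $\nu(q)=0$. So $\nu(g(t))\geq c$, and the torsor is trivial over the completion of $F(t)$ at $\nu$. The point $x\in V(F(t))$ defining the torsor is therefore $\gamma\cdot o$, where $o\in V(k)$ is the base point and $\gamma$ is a point of $\GL_n$ over the completion. For $\gamma'\in\GL_n(F(t))$ close to $\gamma$, the point $\gamma'^{-1}x$ lies in $V(\mathcal O_{\overline W,\mathfrak d})$ and defines the same torsor over $F(t)$. This proves the claim.

Only finitely many $\mathfrak d$ lie outside $W$. Spreading out and gluing, we extend the torsor to the complement of a closed set $\Sigma$ of codimension at least $2$. As $\overline W$ is normal, we may add its non-regular locus to $\Sigma$.
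\end{proof}

The points of $W$ with a given class lie over a single $\GL_n$-orbit in $V$. It follows that every type at $v$ is the type of infinitely many closed points of $W_{k_v}$. By weak approximation on $\GL_n\times\A^1$, it also follows that for $\sigma\in H^1(L,G)$, points of class $\sigma_w$ in finitely many of the $W(L_w)$ can be simultaneously approximated by a point of class $\sigma$ in $W(L)$.

\begin{proposition}\label{prop:curve}
Let $S$ be a non-empty finite set of places, and for $v\in S$ let $z_v^+$ and $z_v^-$ be effective 0-cycles on $X_{k_v}$. Let finitely many classes $\sigma_i\in H^1(L_i,G)$ and signs $\epsilon_i=\pm1$ be given. Suppose that, for each $v\in S$,
\begin{equation}\label{eq:virtual}
\tp(z_v^+)-\tp(z_v^-)-\sum_i\epsilon_i\sum_{w|v}(L_{i,w},\sigma_{i,w})
\end{equation}
is a combination of trivial types, of total degree $0$. Then there are a regular, projective, geometrically integral $k$-curve $C$, a $G$-torsor on $C$, and distinct closed points $p_i\in C$ with residue field $L_i$ and class $\sigma_i$, with the following property. For $v\in S$, the divisor $b:=\sum\epsilon_ip_i$ is linearly equivalent on $C_{k_v}$ to $\zeta_v^+-\zeta_v^-$, where the $\zeta^\pm_v$ are non-zero effective 0-cycles and
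\[ \tp(\zeta_v^\pm)=\tp(z_v^\pm)+a_v \]
for some admissible $a_v\in\T_v$.
\end{proposition}

\begin{proof}
We first construct a curve over each $k_v$ with $v\in S$. Choose distinct closed points of $W_{k_v}$: a rational point $o$ with trivial class, and a point $q_\vartheta$ of type $\vartheta$ for each non-trivial type $\vartheta$ that occurs in a term of \eqref{eq:virtual}.

Fix a projective embedding of $\overline W$ and a large integer $\delta\geq\sum_i[L_i:k]$, independent of $v$. Consider the affine space of $(\dim\overline W-1)$-tuples of forms of degree $\delta$. Let $B$ be the open subset of tuples that cut out on $\overline W$ a geometrically integral curve disjoint from $\Sigma$. These curves are local complete intersections in $\overline W\setminus\Sigma$. They form a flat projective family $\mathcal C\to B$, of arithmetic genus $g$ say, which carries the torsor $Q$. By Bertini's theorems \cite[Thm 6.3]{Jou83}, applied to the forms vanishing at $o$ and the $q_\vartheta$, there is a $\beta_v\in B(k_v)$ whose curve $C_v$ contains $o$ and the $q_\vartheta$ as smooth points.

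As a divisor on $C_v$, each $q_\vartheta$ is a limit of other closed points of type $\vartheta$. Likewise, for each $K$, the divisor $[K:k_v]\,o$ is a limit of closed points of type $(K,1)$. Choose $K$ with $Y(K)\neq\emptyset$, so that $(K,1)$ is admissible. Let $e$ be an \'etale divisor of degree greater than $2g$ in the smooth locus of $C_v$, all of whose points have this type.

The relative Picard scheme $\Pic_{\mathcal C/B}$ exists and is smooth over $B$, and the Abel map to it is smooth in degrees greater than $2g-2$; see \cite{Kle05}. Consider the classes of the differences $e^+-e^-$, where $e^+$ and $e^-$ are divisors close to $e$ on a common fibre of $\mathcal C$. Since smooth maps are open on $k_v$-points, these classes fill an open neighbourhood $\U_v\subset\Pic_{\mathcal C/B}(k_v)$ of the trivial class on $C_v$. We take $e^\pm$ so close to $e$ that $\tp(e^\pm)=\tp(e)$.

For each pair $(i,w)$ with $w|v$, choose a closed point $q_{i,w}$ of $C_v$ of type $(L_{i,w},\sigma_{i,w})$. Take it close to the corresponding $q_\vartheta$, or to a multiple of $o$ if the type is trivial. Do the same for each point of $z^\pm_v$, counted with multiplicity, obtaining divisors $\xi_v^\pm$ of type $\tp(z_v^\pm)$. We take all these points distinct, in $W$, and smooth on $C_v$. By the hypothesis on \eqref{eq:virtual}, their limits cancel in
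\[ \sum_{i,w}\epsilon_iq_{i,w}-\xi_v^++\xi_v^-. \]
So we can arrange that the class of this divisor lies in $\U_v$.

We now approximate these data over $k$. Choose $p_i\in W(L_i)$ of class $\sigma_i$ and very close to $q_{i,w}$ for all $w$ above $S$. Then $\coprod_i\Spec L_i\to W$ is a closed immersion. Since $\delta\geq\sum_i[L_i:k]$, the $p_i$ impose independent conditions on forms of degree $\delta$, and so do the $q_{i,w}$ for each $v$. The space of forms vanishing at the $p_i$ is therefore $v$-adically close to the space of forms vanishing at the $q_{i,w}$. By weak approximation in the former, there is a $\beta\in B(k)$, very close to all the $\beta_v$, whose curve $C'$ contains the $p_i$ as smooth points.

For $v\in S$, the divisors $\xi_v^\pm$ deform to nearby divisors $\eta_v^\pm$ of the same type on $C'_{k_v}$. The class of $b-\eta_v^++\eta_v^-$ still lies in $\U_v$. Hence $b$ is linearly equivalent to $(\eta_v^++e^+)-(\eta_v^-+e^-)$ for some $e^\pm$ of type $a_v:=\tp(e)$. All these divisors lie in the smooth locus, so we may take $C$ to be the normalisation of $C'$.
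\end{proof}

\begin{lemma}\label{lem:move}
Let $C$ be a regular, projective, geometrically integral curve of arithmetic genus $g$ over $k_v$, with a $G$-torsor. Let $e$ be an \'etale divisor on $C$ of degree greater than $2g$. Then $\Pic^0(C)$ is compact, and $0$ has an open neighbourhood $\U$ in it with the following property: for every effective 0-cycle $a$, each class in $[e+a]+\U$ contains an \'etale divisor of type $\tp(e+a)$.
\end{lemma}

\begin{proof}
Since $C$ is regular, the effective divisors of degree $\deg e$ are the $k_v$-points of a projective Hilbert scheme. By Riemann--Roch, $e'\mapsto[e'-e]$ maps this compact space onto $\Pic^0(C)$. The map is open, as the Abel map is smooth. Let $\U$ be the image of the open set of \'etale divisors of type $\tp(e)$.

Let $c\in[e+a]+\U$. The points of $a$ are separable, hence smooth. So we can perturb them slightly to get an \'etale divisor $a'$ with $\tp(a')=\tp(a)$ and $c\in[e+a']+\U$. Then $c=[e'+a']$ with $e'$ \'etale of type $\tp(e)$. The linear system $|e'|$ has no base point on $a'$, so a small move within it makes $e'$ disjoint from $a'$.
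\end{proof}

We come to the main theorem. The compactness argument in Step 2 is borrowed from Moret-Bailly \cite{MB89}, and the correction outside $S$ at the end of Step 3 is the one in \cite{Bal26}.

\begin{theorem}\label{thm:main}
Let $X$ be a geometrically integral variety over a global field $k$, and let $f:Y\to X$ be a torsor under a connected linear algebraic $k$-group $G$. Then, for all $d\in\Z$,
\[ Z^d_{0,\A}(X)^f=Z^d_{0,\A}(X)^{\Delta_{Y/X}(E(G))}. \]
\end{theorem}

\begin{proof}
Let $u\in E(G)$. A $K$-point of $Y_L^\sigma$ maps to a point of $X$ of class $\sigma_K$. So the pushforward of an element of $Z^m_{0,\A}(Y_L^\sigma)$ pairs with $\Delta_{Y/X}(u)$ to $m\sum_w\inv_w\partial_u\sigma=0$. This gives the inclusion $\subseteq$.

Conversely, let $z\in Z^d_{0,\A}(X)$ be orthogonal to $\Delta_{Y/X}(E(G))$, and write $z_v=z_v^+-z_v^-$ with $z_v^\pm$ effective. Choose a non-empty finite set $S$, containing the archimedean places, outside which we have a model $\mathcal Y\to\mathcal X$ as in \S2.1 and the support of $z_v$ is integral. By the Lang--Weil estimates and Hensel's lemma, applied to the smooth locus, we may also assume that there is a point $r_v\in\mathcal X(\mathcal O_v)$ for each $v\notin S$.

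\emph{Step 1: a curve.} For $v\notin S$, the points of $z_v$ have trivial class. So $\sum_v\tp(z_v)$ is an element of $\overline\T$. It is killed by every $\phi_u$, and hence by every reciprocity law, by Theorem \ref{thm:laws}. Characters separate the elements of an abelian group, so
\[ \sum_v\tp(z_v)=\sum_i\epsilon_i[L_i,\sigma_i]\quad\text{in }\overline\T \]
for finitely many $\sigma_i\in H^1(L_i,G)$ and $\epsilon_i=\pm1$. After adding terms $\pm[k,1]$, we may assume that the sum is not empty and that $\sum\epsilon_i[L_i:k]=d$. Enlarge $S$ so that the $\sigma_i$ are trivial at all places not above $S$. Proposition \ref{prop:curve} now gives a curve $C$, a divisor $b$ of degree $d$, and 0-cycles $\zeta_v^\pm$ for $v\in S$.

\emph{Step 2: moving the divisor.} As $C$ is projective, there is a finite set $S'\supset S$ such that, for $v\notin S'$, all points of $C$ over all $K/k_v$ have trivial class. For $v\in S'\setminus S$, let $\zeta_v^\pm$ be the positive and negative parts of $b$ over $k_v$; their points have trivial class. For each $v\in S'$, perturb copies of a point of $\zeta_v^++\zeta_v^-$ to obtain an \'etale divisor $e_v$ of large degree, and let $\U_v$ be given by Lemma \ref{lem:move}. The type of $e_v$ is admissible, and its points have trivial class if $v\notin S$.

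Choose a divisor $h$ on $C$ and positive multiples $c_v$ of $e_v+\zeta_v^-$, all of the same degree. The group $\prod_{v\in S'}\Pic^0(C_{k_v})$ is compact, so there is an $m\geq1$ with $m[h-c_v]\in\U_v$ for all $v\in S'$. Write $mc_v=e_v+\zeta_v^-+c_v'$, with $c_v'$ a non-negative multiple of $e_v+\zeta_v^-$. Then
\[ [mh]\in[e_v+\zeta_v^-+c_v']+\U_v,\qquad[mh+b]\in[e_v+\zeta_v^++c_v']+\U_v. \]
By Lemma \ref{lem:move} and weak approximation in projective space, there are \'etale divisors $D^-\in|mh|$ and $D^+\in|mh+b|$, defined over $k$, whose types at each $v\in S'$ are $\tp(e_v+\zeta_v^\pm+c_v')$. Thus, for $v\in S$,
\begin{equation}\label{eq:final}
\tp(D^\pm_{k_v})=\tp(z_v^\pm)+a_v'
\end{equation}
with $a'_v$ admissible and independent of the sign. For $v\notin S$, all points of $D^\pm_{k_v}$ have trivial class.

\emph{Step 3: recombining.} To each closed point of $D^\pm$, with residue field $L$ and class $\sigma$, we attach a point $(x_w)\in X(\A_L)$ with $[Y_{x_w}]=\sigma_w$ for all $w$. If $w|v$ with $v\notin S$, we take $x_w=r_v$. If $v\in S$, we match the pairs $(L_w,\sigma_w)$, for all closed points of $D^\pm$, with the terms on the right of \eqref{eq:final}. For the terms of $\tp(z_v^\pm)$ we use the points of $z_v^\pm$. For the terms of $a_v'$ we use any points of $X$ realising them, making the same choice for both signs.

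Each of these adelic points lifts to the corresponding $Y^\sigma_L(\A_L)$. Let $z'$ be the sum of their pushforwards to $X$, taken with sign $+$ for $D^+$ and sign $-$ for $D^-$. Then $z'\in Z^d_{0,\A}(X)^f$, and we have $z'_v=z_v$ for $v\in S$ and $z'_v=d\,r_v$ for $v\notin S$. So $z-z'$ has degree $0$, vanishes at $S$, and has integral support elsewhere. Each point of this support lifts to an integral point of $\mathcal Y$ with the same residue field. Hence $z-z'\in f_*Z^0_{0,\A}(Y)$, and $z\in Z^d_{0,\A}(X)^f$.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose that $G$ is solvable. Then $f$ has the same descent set as the $G/\D G$-torsor $Y/\D G\to X$.
\end{corollary}

\begin{proof}
We have $E(G_{\overline k})=0$, so $E(G/\D G)\to E(G)$ is surjective by (E4). Apply Theorem \ref{thm:main} to both torsors.
\end{proof}

\begin{corollary}\label{cor:main}
Let $X$ be a smooth, quasi-projective, geometrically integral variety over a global field $k$, and let $d\in\Z$. Then
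\begin{align*}
Z^d_{0,\A}(X)^{\mathrm{conn}}&=Z^d_{0,\A}(X)^{\Br X}, & Z^d_{0,\A}(X)^{\mathrm{solv}}&=Z^d_{0,\A}(X)^{\Br(X_{\overline k}/X)},\\
Z^d_{0,\A}(X)^{\mathrm{tori}}&=Z^d_{0,\A}(X)^{\Br(X_{k^s}/X)}, & Z^d_{0,\A}(X)^{\mathrm{unip}}&=Z^d_{0,\A}(X)^{\Br(X_{k^{\mathrm{perf}}}/X)}.
\end{align*}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, we only have to determine which Brauer classes have the form $\Delta_{Y/X}(u)$ for a group in each class; we argue as in \cite[Cor 3.6]{Bal26}. By Gabber's theorem \cite[Thm 3.3.2]{CTS21}, every element of $\Br X$ arises from a $\PGL_n$-torsor. This gives the first equality.

We have $E(G_F)=0$ in each of the following cases: $G$ is solvable and $F=\overline k$; $G$ is a torus and $F=k^s$; $G$ is unipotent and $F=k^{\mathrm{perf}}$. So the classes attached to these groups lie in $\Br(X_F/X)$. Conversely, an element of $\Br(X_F/X)$ dies over a finite subextension $k'/k$ of $F$. With $G=(R_{k'/k}\G_m)/\G_m$, the exact sequence $H^1(X,G)\to\Br X\to\Br X_{k'}$ shows that it comes from a $G$-torsor. This group $G$ is commutative, it is a torus if $k'/k$ is separable, and it is unipotent if $k'/k$ is purely inseparable.
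\end{proof}

\begin{remark}\label{rem:insep}
Theorem \ref{thm:main} fails if inseparable points and inseparable extensions $L/k$ are admitted, even for $G=\PGL_p$. Let $X=\G_m$. Let $\alpha$ be the cyclic algebra attached to the coordinate and the constant field extension of degree $p$, and let $f$ be the associated $\PGL_p$-torsor. Then $\alpha=\Delta_{Y/X}(u)$ for a generator $u$ of $E(G)=\Z/p$.

Consider a closed point of $Y^\sigma_{L_w}$ with residue field $F$, lying over $x\in X_{k_v}$. It contributes $[F:k_v(x)]\inv\alpha(x)=[F:L_w]\inv_w\partial_u\sigma$ to the pairing with $\alpha$. This vanishes unless both degrees are prime to $p$, and in that case $x$ is inseparable exactly when $L/k$ is. It follows that, on the descent set, the inseparable points by themselves contribute $0$ to the pairing.

Now let $v$ be inert in the constant field extension. Let $x$ and $x'$ be the points of $X_{k_v}$ defined by an inseparable and a separable Eisenstein polynomial of degree $p$. Then $\inv\alpha(x)=\inv\alpha(x')\neq0$. So the family which equals $x-x'$ at $v$ and $0$ elsewhere is orthogonal to $\alpha$, but is not in the descent set.
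\end{remark}

\begin{remark}\label{rem:sharp}
For a disconnected or non-smooth group scheme, the descent set need not even contain the Brauer-Manin set. Let $X$ be an elliptic curve. For any points $a_v\in X(k_v)$, the principal divisors $z_v=[a_v]+[-a_v]-2[0]$ define an element $z\in Z^0_{0,\A}(X)^{\Br X}$.

First let $f$ be multiplication by an odd prime $\ell$ invertible in $k$. Choose $a_v\notin\ell X(k_v)$ at every finite place that splits completely in $k(X[\ell])$. If $z$ were in the descent set, then $z_v$ would lie in $f_*Z_0(X_{k_v})$ for all $v$ that split completely in some finite extension. This is impossible, since the closed points of $f^{-1}(a_v)$ have degree divisible by $\ell$ when $a_v\notin\ell X(k_v)$.

Next let $f:Y\to X=Y^{(p)}$ be the Frobenius isogeny, whose kernel is connected. The group $X(k_v)/f(Y(k_v))$ is uncountable and injects into $H^1_{\mathrm{fppf}}(k_v^s,\ker f)$. Only countably many classes in the latter come from the fields $L$. So for a suitable $a_v$, the cycle $z$ is again outside the descent set.
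\end{remark}

\end{document}
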